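# The leading mono-photon signal of hidden $SU(2)$ gauge bosons at the ILC and a ceiling on its ratio to the background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mono-photon signal of the hidden $SU(2)$ model at leading order in the Standard Model couplings, without expanding in the hidden gauge coupling. All rates are controlled by one positive spectral function, whose weight $w$ is below 0.11 by Higgs data. The initial state radiation process studied previously is below $4\times10^{-6}$ fb at $\sqrt s=1300$ GeV for all parameters, so the reported 48 fb cannot occur. At TeV energies the signal is dominated instead by $e^+e^-\to\gamma\nu\bar\nu AA$, which can reach about 1.5 fb. For missing mass above $m_Z$ we bound its ratio to the $\nu\bar\nu\gamma$ background bin by bin, for every longitudinal beam polarization. The ceiling is 1.4% for $m_A\ge5$ GeV and $\sqrt s\le1300$ GeV. It holds at all photon momenta for right-handed electrons, and at leading power in the photon transverse momentum for left-handed ones. Within this domain no cut or polarization can remove the background.

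PACS numbers: 12.60.-i, 95.35.+d

**Keywords**: Higgs portal, Vector dark matter, Linear colliders

## I. INTRODUCTION

Most of the matter in the Universe is dark, and no particle of the Standard Model (SM) can account for it. One possibility is that dark matter (DM) belongs to a hidden sector that couples to the SM only through the Higgs field. The hidden $SU(2)$ model of Hambye [1] is an economical example, because its three gauge bosons $A$ are stable without an imposed discrete symmetry.

At an $e^+e^-$ collider such particles appear as missing energy. The most general tag is a single photon [2], and its main background, $e^+e^-\to\nu\bar\nu\gamma$, has been simulated in detail [3].

Binh and Long [4] applied this tag to the hidden $SU(2)$ model. They considered initial state radiation (ISR) in $e^+e^-\to\gamma AA$, where the scalars are produced through the electron Yukawa coupling. They reported up to 48 fb at $\sqrt s\approx1300$ GeV and left open how to suppress the background. Other work on Higgs-portal vector DM uses recoil against a $Z$ boson, at selected points or in parameter scans [5–7]. The loop-induced decay of the $Z$ to a photon and an invisible scalar was considered in Ref. [8]. We know of no study that includes the channel which dominates the mono-photon rate at high energy.

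In this work we obtain three results.

1. The process of Ref. [4] obeys a parameter-independent bound, seven orders of magnitude below 48 fb.
2. The leading signal is $\gamma\nu\bar\nu AA$, in which neutrinos carry part of the missing energy. It needs neither the electron mass nor a loop.
3. Its ratio to the background obeys the pointwise ceiling (20). This answers the question of Ref. [4] in the negative, within the domain stated in the abstract.

Section II reviews the model. Section III derives the cross sections, Section IV gives the ceiling and its numerical consequences, and Section V concludes.

## II. REVIEW OF THE HIDDEN $SU(2)$ MODEL

The hidden gauge field couples to a scalar doublet $\phi$ that is neutral under the SM [1]:

$$
\mathcal L=\mathcal L_{SM}-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+|D_\mu\phi|^2-\mu_\phi^2\phi^\dagger\phi-\lambda_\phi(\phi^\dagger\phi)^2-\lambda_m\phi^\dagger\phi\,H^\dagger H . \tag{1}
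$$

The SM potential contains $\lambda(H^\dagger H)^2$. We write the neutral components of $H$ and $\phi$ as $(v+h')/\sqrt2$ and $(v_\phi+\eta')/\sqrt2$. The three hidden bosons have mass $m_A=g_\phi v_\phi/2$, and a custodial $SO(3)$ makes them stable. The scalar mass eigenstates are defined by

$$
h'=h\cos\beta+\eta\sin\beta,\qquad \eta'=-h\sin\beta+\eta\cos\beta , \tag{2}
$$

with $(m_\eta^2-m_h^2)\sin\beta\cos\beta=\lambda_mvv_\phi$. SM fermions and gauge bosons couple to $h'$, while the hidden bosons couple to $\eta'$.

## III. CROSS SECTION FOR MONO-PHOTON PRODUCTION

We work at leading order in the SM couplings. Diagrams with two or more scalar legs attached to the SM process are of higher order and are dropped. No expansion is made in $g_\phi$ or $\lambda_\phi$.

The amplitude for a SM system $X$ and a hidden state $n$ of invariant mass $M$ is then $\langle n|h'|0\rangle$ times the SM amplitude for $X$ and a Higgs boson of mass $M$. Following the spectral description of the Higgs sector [9], we use the Källén–Lehmann density

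$$
\rho(q^2)=\sum_n(2\pi)^3\delta^4(q-p_n)\,|\langle n|h'|0\rangle|^2,\qquad \int dM^2\rho(M^2)=1 . \tag{3}
$$

The normalization follows from the canonical commutator, up to ordinary electroweak corrections. Let $\rho_A$ be the part of this sum in which $n$ contains only hidden gauge bosons, two or more. Then

$$
d\sigma(X+A\text{'s})=\int_{4m_A^2}dM^2\,\rho_A(M^2)\,d\sigma_{SM}(X+H;\,m_H=M). \tag{4}
$$

The same factorization holds at the LHC. The visible Higgs signal strength $\mu$ is therefore the weight in Eq. (3) of SM states in the 125 GeV peak. Those states are distinct from the ones in $\rho_A$, so

$$
w\equiv\int dM^2\rho_A\le1-\mu<0.11 . \tag{5}
$$

The number is the 95% limit implied by $\mu=1.002\pm0.057$ [10].

For illustration, at lowest order in $g_\phi$,

$$
\rho_A=\frac{3\lambda_m^2v^2}{32\pi^2}\sqrt{1-\frac{4m_A^2}{M^2}}\;\frac{M^4-4M^2m_A^2+12m_A^4}{|D_h|^2|D_\eta|^2},\qquad D_i=M^2-m_i^2+im_i\Gamma_i . \tag{6}
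$$

For narrow, separated peaks this gives $w=\cos^2\!\beta\,{\rm BR}(h\to AA)+\sin^2\!\beta\,{\rm BR}(\eta\to AA)$. Hence $w=1-\mu$ is attained, for example when $\beta$ is small and $h\to AA$ is the only new decay.

We first consider the ISR process of Ref. [4]. Let $x_\gamma=2E_\gamma/\sqrt s$, and let $s'=s(1-x_\gamma)$ be the squared missing mass. With $y_e=m_e/v$, the two diagrams for $e^+e^-\to\gamma H$ give the spin average $e^2y_e^2(s^2+M^4)/(tu)$, where $tu=x_\gamma^2s^2\sin^2\theta/4$. Without any collinear approximation, Eq. (4) becomes

$$
\frac{d\sigma}{dx_\gamma\,d\cos\theta}=\frac{\alpha y_e^2}{2}\,\frac{1+(1-x_\gamma)^2}{x_\gamma\sin^2\theta}\,\rho_A(s'). \tag{7}
$$

For $E_\gamma\ge E_0$ we have $[1+(1-x_\gamma)^2]/x_\gamma\le\sqrt s/E_0$. Integrating over $|\cos\theta|\le c$ and using $|dx_\gamma|=ds'/s$,

$$
\sigma_{\rm ISR}\le w\,\frac{\alpha y_e^2}{2E_0\sqrt s}\ln\frac{1+c}{1-c}. \tag{8}
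$$

With the cuts of Ref. [4], $E_0=8$ GeV and $c=0.995$, this is $3.6\times10^{-6}\,w$ fb at 1300 GeV. Even $w=1$ excludes 48 fb. We note that Eq. (23) of Ref. [4] has an $\eta$ pole without a width, and that it does not vanish at $\beta=0$, where the hidden sector decouples.

The state $\gamma AA$ also arises at one loop, with no factor of $m_e$. Here Eq. (4) must be checked, because the charged Goldstone bosons in the loop couple directly to the hidden sector. With $O=\phi^\dagger\phi-\langle\phi^\dagger\phi\rangle$, their coupling in the potential is $G^+G^-(2\lambda vh'+\lambda_mO)$. The linearized field equation $(\Box+2\lambda v^2)h'=-\lambda_mvO$ gives

$$
\langle n|2\lambda vh'+\lambda_mO|0\rangle=\frac{M^2}{v}\langle n|h'|0\rangle . \tag{9}
$$

The factor $M^2/v$ is exactly the Goldstone coupling of a SM Higgs boson of mass $M$. For $m_e=0$ no internal Higgs line contributes, and no other vertex depends on $\lambda$. Equation (4) therefore holds with the gauge-independent on-shell cross section of Refs. [11].

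For $M=125$ GeV that cross section is 0.09 fb at 250 GeV and about 0.05 fb at 500 GeV, for unpolarized beams [11,12]. The loop contribution from the Higgs peak is thus of order $10^{-2}$ fb.

At the same order in the couplings there is a tree-level process with the same signature,

$$
e^-(p_1)+e^+(p_2)\to\gamma(k)+\nu(k_1)+\bar\nu(k_2)+H^*(q),\qquad H^*\to A\text{'s}. \tag{10}
$$

It proceeds through $Z$ exchange for all three neutrino flavors, and through $WW$ fusion for $\nu_e$. For an on-shell SM Higgs boson its amplitudes were computed as a radiative correction in Refs. [13]. We need a form that can be compared directly with the background.

For $Z$ exchange, photons couple only to the beams, so signal and background both pass through a virtual $Z$ of momentum $P$, with $P^2=s'$. After integration over the invisible momenta, its decay tensor depends only on $P$. The beam current is conserved, so only the $g^{\mu\nu}$ term contributes. The ratio of signal to background is therefore a function $r_Z(s',M)$ alone, for any photon momentum and any number of radiated photons.

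Let $\sigma_Z$ be the $Z$-exchange cross section for $e^+e^-\to\nu\bar\nu$ with one flavor. The Higgs-strahlung cross section [14] can be written as $\sigma(ZH)=\frac12\sigma_ZK(m_Z^2/s',M^2/s')$, where

$$
K(a,\tau)=\Lambda^{1/2}(\Lambda+12a),\qquad \Lambda=(1-a-\tau)^2-4a\tau ,
$$

and $K=0$ below threshold. Now replace the final $Z$ by a neutrino pair of squared mass $Q^2$. The factor $m_Z^2/Q^2$ from the polarization sum cancels the factor $Q^2/m_Z^2$ in the decay rate, leaving

$$
r_Z=\frac{B_\nu}{2}\int\frac{dQ^2}{\pi}\frac{m_Z\Gamma_Z}{(Q^2-m_Z^2)^2+m_Z^2\Gamma_Z^2}\,K\!\left(\frac{Q^2}{s'},\frac{M^2}{s'}\right). \tag{11}
$$

Here $B_\nu=0.0667$ is the branching ratio of the $Z$ to one neutrino flavor. The Breit–Wigner weight integrates to at most one. Also $K(a,\tau)\le K(a,0)=(1-a)(1+10a+a^2)$, whose maximum is 3.14 at $a=2\sqrt3-3$. Thus

$$
r_Z\le0.105\qquad\text{for all }s'\text{ and }M. \tag{12}
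$$

For $M\ge125$ GeV and a narrow $Z$, the maximum of $K$ is 1.12, reached at $\sqrt{s'}\approx355$ GeV. In that case $r_Z\le0.038$.

We turn to $WW$ fusion, which requires $e_L^-e_R^+$. Define

$$
d_i=m_W^2-(p_i-k_i)^2,\qquad d_i'=m_W^2-(p_i-k_i-k)^2 .
$$

In the nonlinear Feynman gauge [15] there is no $\gamma WG$ vertex, so Goldstone bosons do not contribute. For a photon of positive helicity we take $p_2$ as the reference vector, which removes emission from the positron.

The electron and the $W$ have the same charge and gyromagnetic ratio. Emission from either, at incoming momentum $Q$, therefore replaces the spinor product $[k_2p_1]$ by $\sqrt2\,eV(Q)$, with

$$
V(Q)=\frac{\langle p_2|Q|k]}{\langle p_2k\rangle}[k_2p_1]+[k_2k][kp_1].
$$

Up to phases, the exact signal amplitude and the $W$-exchange background amplitude [16] are

$$
\begin{aligned}
\mathcal M_S^+&=\sqrt2\,eg^3m_W\langle k_1p_2\rangle\left[\frac{V(p_1)}{2p_1\!\cdot\! k\;d_1'd_2}+\frac{V(p_1-k_1)}{d_1d_1'd_2}+\frac{V(k_2)}{d_1d_2d_2'}\right],\\
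\mathcal M_B^+&=\sqrt2\,eg^2\langle k_1p_2\rangle\left[\frac{V(p_1)}{2p_1\!\cdot\! k\;d_2}+\frac{V(k_2)}{d_1d_2}\right].
\end{aligned} \tag{13}
$$

Introduce the momentum fractions $x=2k\cdot p_2/s$, $z_1=2k_1\cdot p_2/s$ and $z_2=2k_2\cdot p_1/s$. Write the transverse momenta of $k,k_1,k_2$ as complex numbers $\kappa,\kappa_1,\kappa_2$, so that $k_T=|\kappa|$. Up to a common phase,

$$
\frac{V(Q)}{[k_2p_1]}=\frac{2Q\cdot p_2}{s}\frac{\bar\kappa}{x}-\bar Q_\perp-\zeta\bar\kappa,\qquad \zeta=1-\frac{\kappa_2\bar\kappa}{sxz_2}.
$$

We also use

$$
d_1=m_W^2+\frac{|\kappa_1|^2}{z_1},\qquad d_1'=m_W^2+|\kappa_1+\kappa|^2+\xi\left(\frac{|\kappa_1|^2}{z_1}+\frac{|\kappa|^2}{x}\right),\qquad \xi=1-z_1-x\ge0 .
$$

Substitution gives $|\mathcal M_S^\pm|^2=2e^2g^6m_W^2s^2z_1z_2|T^\pm|^2$, with

$$
\kappa\,d_1d_2\,T^+=1-\frac{xm_W^2+\bar\kappa(\kappa_1+\zeta\kappa)-x(1-\zeta)d_1}{d_1'}-\frac{\zeta\kappa(\bar\kappa_2+\bar\kappa)}{d_2'} . \tag{14}
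$$

The function $T^-$ follows by exchanging the beams: $1\leftrightarrow2$ and $x\to k_T^2/(xs)$.

As $k_T\to0$ at fixed $x$, we find $\kappa T^+\to(1-x)/(d_1'd_2)$ and $\kappa T^-\to1/(d_1'd_2)$. Both are proportional to the propagators of the photonless process at electron momentum $(1-x)p_1$. The background and the $Z$-exchange amplitudes factorize in the same way. Signal and background, with their interference terms, therefore share the familiar radiator [2]:

$$
\frac{d\sigma_{S,B}}{dx_\gamma\,d\cos\theta}=\frac\alpha\pi\,\frac{1+(1-x_\gamma)^2}{x_\gamma\sin^2\theta}\,\sigma_{S,B}(s')\left[1+O(k_T^2)\right]. \tag{15}
$$

On the right, $\sigma_{S,B}$ are the cross sections without the photon. Terms linear in $\kappa$ vanish by rotational symmetry. Since $d_i'\ge m_W^2+|\kappa_i+\kappa|^2$, the scale that controls the expansion of Eq. (14) is $m_W$, as expected from Gribov's theorem [17].

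It remains to compare photonless $WW$ fusion with the $W$-exchange background $\sigma_W$. We show that, at every energy and mass,

$$
\sigma_{WW}\le r_W\,\sigma_W,\qquad r_W=\frac{g^2}{16\pi^2}F(\tau),\qquad F(\tau)=(1+\tau)\ln\frac1\tau-2(1-\tau), \tag{16}
$$

where $\tau=M^2/s'$. The function $F$ is known from the effective $W$ approximation [18]. Here it enters an exact tree-level inequality.

To prove this, let $p_1,p_2$ be the beam momenta at squared energy $s'$, with $z_1,z_2$ defined accordingly. Set $y=2p_1\cdot k_1/s'$, so that $d_1=m_W^2+s'y$. For $e_L^-e_R^+$,

$$
\sigma_W=\frac{g^4s'}{16\pi}\int_0^1\frac{dy}{d_1^2}(1-y)^2,\qquad
\sigma_{WW}=\frac{g^4s'}{16\pi}\int\frac{dy}{d_1^2}\,\frac{g^2}{16\pi^2}\int dz_1\,z_1\,J, \tag{17}
$$

$$
J=8\pi s'm_W^2\int d\Phi_2\,\frac{z_2}{d_2^2}.
$$

Here $d\Phi_2$ is the phase space of $k_2$ and $q$ at fixed $N=k_2+q$. Put $z_1=(1-y)(1-t)$. Then

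$$
N^2=s'(1-y)t,\qquad 2N\cdot p_1=s'(1-y),\qquad 2N\cdot p_2=s'(1-z_1),
$$

and $N^2\ge M^2$ implies $t\ge\tau$.

In the rest frame of $N$, the product $2k_2\cdot p_1$ is at most four times the product of the two energies. This gives

$$
z_2\le\left(1-\frac{M^2}{N^2}\right)(1-y)\le(1-y)\left(1-\frac\tau t\right).
$$

In the same frame $2k_2\cdot p_2$ is uniformly distributed between $0$ and $U=(1-M^2/N^2)\,s'(1-z_1)$. Therefore

$$
\int\frac{d\Phi_2}{d_2^2}=\frac{1-M^2/N^2}{8\pi m_W^2(m_W^2+U)}\le\frac1{8\pi m_W^2s'(1-z_1)} .
$$

Since $1-z_1\ge(1-y)t$, the two estimates give $J\le(1-\tau/t)/t$. Hence

$$
\int dz_1\,z_1J\le(1-y)^2\int_\tau^1\frac{dt}{t}(1-t)\left(1-\frac\tau t\right)=(1-y)^2F(\tau).
$$

Inserting this in Eq. (17) proves Eq. (16). Note that $F$ decreases with $\tau$, because $F'=\ln(1/\tau)+1-1/\tau\le0$.

## IV. RESULTS

Two kinds of SM events mimic the signal:

- radiative events in which charged particles escape detection;
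- the irreducible process $e^+e^-\to\nu\bar\nu\gamma$.

The first kind can only lower the signal-to-background ratio, so we omit it when deriving an upper bound. From now on $\sigma_W$ and $\sigma_Z$ refer to an arbitrary longitudinal beam polarization.

The $e_L^-e_R^+\to\nu_e\bar\nu_e$ amplitude is proportional to

$$
\frac{m_W^2}{d_1}+\left(\sin^2\theta_W-\frac12\right)\frac{m_Z^2}{m_Z^2-s'-im_Z\Gamma_Z}.
$$

For $s'>m_Z^2$ both terms have positive real part. The interference is constructive, and

$$
\sigma_B\ge\sigma_W+3\sigma_Z . \tag{18}
$$

For the signal at fixed $M$, we apply the triangle inequality to the two $\nu_e$ amplitudes and then the Cauchy–Schwarz inequality:

$$
\sigma_S\le\left(\sqrt{r_W\sigma_W}+\sqrt{r_Z\sigma_Z}\right)^2+2r_Z\sigma_Z\le(r_W+r_Z)(\sigma_W+3\sigma_Z). \tag{19}
$$

The radiator (15) cancels in the ratio. Integrating over $M$ with Eq. (4), we obtain the main result for the process (10):

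$$
\boxed{\;\frac{d\sigma_S/dE_\gamma\,d\cos\theta}{d\sigma_B/dE_\gamma\,d\cos\theta}\le(1-\mu)\left[0.105+\frac{g^2}{16\pi^2}F\!\left(\frac{4m_A^2}{s}\right)\right]\;} \tag{20}
$$

It holds for $s'>m_Z^2$, for every longitudinal polarization and for all values of $g_\phi$, $m_\eta$ and $\beta$. Because it is pointwise, it survives any selection or positive weighting of photons in its domain.

For $e_R^-e_L^+$ there is no $W$ exchange. The ratio then equals $\int dM^2\rho_Ar_Z$ at every photon momentum, and the first term of Eq. (20) is nearly attained for a light invisible $\eta$. With left-handed electrons present, Eq. (20) holds at leading power in $k_T$.

Below the $Z$ pole the interference is destructive. There $\sigma_B\ge(\sqrt{\sigma_W}-\sqrt{\sigma_Z})^2+2\sigma_Z\ge\max(\frac23\sigma_W,2\sigma_Z)$. The same argument then applies with $r_W+r_Z$ replaced by $3r_W+2r_Z$.

Numerically $g^2/16\pi^2=2.70\times10^{-3}$. For $m_A\ge5$ GeV and $\sqrt s\le1300$ GeV we have $F\le7.74$, so Eq. (20) gives **$S/B\le1.4\%$**.

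For event rates we use the window of Ref. [4], $8\le E_\gamma\le50$ GeV and $|\cos\theta|\le0.995$. In this window the mean of $k_T^2$ is about $0.03\,m_W^2$, so Eq. (15) is a good approximation. The integrated radiator is

$$
\mathcal P=\frac\alpha\pi\ln399\,\left[2\ln x_\gamma-2x_\gamma+\tfrac12x_\gamma^2\right]_{E_\gamma=8\,{\rm GeV}}^{E_\gamma=50\,{\rm GeV}} .
$$

For unpolarized beams, with $b=m_W^2/s'$ and $\sigma_\infty=G_F^2m_W^2/2\pi=54.5$ pb,

$$
\sigma_W=\sigma_\infty\left[1+2b-2b(1+b)\ln\frac{1+b}{b}\right],\qquad
\sigma_Z=\frac{G_F^2m_Z^4\left[1+(1-4\sin^2\theta_W)^2\right]s'}{48\pi(s'-m_Z^2)^2}.
$$

The ratio $\epsilon=\sigma_Z/\sigma_W$ decreases with $s'$. We evaluate it at the lowest $s'$ in the window, and take $r_W$ and $r_Z$ at their upper limits. The first inequality in Eq. (19) then gives $\sigma_S\le w\bar r\sigma_W$, with $\bar r=(\sqrt{r_W}+\sqrt{r_Z\epsilon})^2+2r_Z\epsilon$.

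At luminosity $L$, the expected significance of the likelihood-ratio test obeys $N_\sigma^2\le L\int(d\sigma_S)^2/d\sigma_B$, even with a perfectly known background. Using $\sigma_B\ge\sigma_W$ and $\sigma_W\le\sigma_\infty$,

$$
\sigma_S^{\rm window}\le w\bar r\,\mathcal P\sigma_\infty,\qquad N_\sigma\le w\bar r\sqrt{L\,\mathcal P\sigma_\infty}. \tag{21}
$$

Table I evaluates these bounds at the luminosities of Ref. [4].

| $\sqrt s$ (GeV) | $L$ (fb$^{-1}$) | $\mathcal P$ | $10^3r_W$ | $S/B$, any polarization | $10^3\bar r$ | $\sigma_S$ (fb) | $N_\sigma$ |
|---|---|---|---|---|---|---|---|
| 250 | 250 | 0.043 | 0.63 | ≤ 0.43% | 6.4 | ≤ 1.7 | ≤ 0.6 |
| 500 | 500 | 0.047 | 2.9 | ≤ 0.45% | 4.4 | ≤ 1.3 | ≤ 0.6 |
| 1000 | 1000 | 0.049 | 6.1 | ≤ 0.49% | 6.9 | ≤ 2.1 | ≤ 1.3 |
| 1300 | – | 0.049 | 7.4 | ≤ 0.50% | 8.1 | ≤ 2.4 | – |

TABLE I: Bounds for $w=0.11$ carried by states with $M\ge125$ GeV, using $r_Z\le0.038$. This covers both $h\to AA$ and a heavier invisible $\eta$. The last three columns are for unpolarized beams.

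If all masses $M\ge10$ GeV are allowed, as for the 5 GeV benchmark of Ref. [4], the bound on $\sigma_S$ at 1300 GeV becomes 6.7 fb.

Rates of the size in Table I do occur. The published fusion cross section at 1.4 TeV is 276 fb for a 126 GeV Higgs boson [19], and it varies slowly across the window. If the weight lies in the Higgs peak, Eq. (15) gives

$$
\sigma_S\approx0.049\times276\,w\ {\rm fb}\approx1.5\ {\rm fb}\qquad(w=0.11). \tag{22}
$$

This is within a factor of two of the bound (21). It exceeds the loop contribution by about two orders of magnitude, and the ISR process by more than six.

One may ask whether photons with $k_T\gtrsim m_W$ do better for left-handed electrons. We can answer this at leading logarithm. Take $s\to\infty$ at fixed $x$ and $k_T$, and let $m_T$ be the transverse mass of the hidden system. The logarithm comes from the region $m_T^2/s\ll\xi\ll x$, where $\zeta\to1$, $z_2\to1$ and $d_2'\simeq xm_T^2/\xi\to\infty$.

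In that region Eq. (14) and its mirror image show that $d_2T^\pm$ is independent of $\kappa_2$. It equals the corresponding background function from Eq. (13), with $d_1'$ as the second $W$ propagator. The mass-shell condition $\delta(s\xi(1-z_2)-m_T^2)$ fixes $z_2$, and the $\kappa_1$ integral cancels in the ratio. What remains is

$$
\frac{d\sigma_S}{d\sigma_B}\simeq w\,g^2m_W^2\int\frac{d^2\kappa_2}{16\pi^3(m_W^2+|\kappa_2|^2)^2}\int\frac{d\xi}{\xi}
=w\,\frac{g^2}{16\pi^2}\left[\ln\frac{s}{M^2}+O(1)\right], \tag{23}
$$

for weight concentrated at mass $M$. The coefficient of the logarithm does not depend on the photon momentum, so a large $k_T$ brings no gain at this order. Equation (23) also shows that the coefficient of $F$ in Eq. (20) cannot be lowered.

## V. DISCUSSION AND CONCLUSIONS

Hidden $SU(2)$ gauge bosons contribute to the mono-photon signature through three mechanisms. The ISR process considered before is unobservable for all parameters. The loop-induced process is of order $10^{-2}$ fb at the Higgs peak. Production together with a neutrino pair is of order 1 fb at TeV energies and is the leading signal.

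The leading signal is a background event in which a $W$ or $Z$ line has also emitted the hidden state. This is why it follows the background so closely, and why Eq. (20) limits every cut and polarization at once. The derivation uses only the positivity and normalization of $\rho$. It therefore applies to any hidden sector coupled through $H^\dagger H$ whose spectral density obeys Eq. (3), whatever the spin of the DM.

The result has three limitations. For left-handed electrons with $k_T\gtrsim m_W$ we have the exact amplitude and the leading logarithm, but no inequality at finite energy. Equation (20) does not include the loop-induced photon line, whose visibility depends on the energy resolution and whose rate is given by Eq. (4). Finally, we count only events that contain hidden bosons, and not virtual corrections of the hidden sector to $\nu\bar\nu\gamma$. No detector simulation was used.

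At much larger luminosity a statistical excess is possible. It would require a background prediction more accurate than the ratios above, which for the unpolarized cases of Table I are below $10^{-3}$. Recoil against a visible $Z$ measures the same function $\rho_A$, and is expected to probe an invisible Higgs branching ratio of 0.23% with 2 ab$^{-1}$ at 250 GeV [20]. That channel remains the appropriate one for discovering these bosons at the ILC.
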